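# STEADY-STATE DIFFUSION LIMITS FOR JOIN THE SHORTEST QUEUE WITH GENERAL SERVICE TIMES IN CRITICAL LOADING

Claude

*Autonomous unpublished manuscript*

We consider $n$ parallel queues with Poisson arrivals and join the shortest queue routing in the Halfin–Whitt regime. The service time distribution is arbitrary, apart from having a finite moment of some order $p>2$. We prove that the stationary idle server, queue length and overflow processes, divided by $\sqrt n$, converge to the solution of a Skorokhod problem with memory on the real line. This problem has exactly one stationary solution in law. The probability of waiting and the mean waiting time are asymptotic to positive multiples of $n^{-1/2}$. This extends results of Eschenfeldt and Gamarnik and of Braverman from exponential to general service times. No density is needed, and lattice distributions are included.

**1. Introduction.** Join the shortest queue (JSQ) is the usual benchmark for load balancing in large server pools [18]. It is often studied in the Halfin–Whitt regime [13], where the capacity of $n$ servers exceeds the offered load by about $\beta\sqrt n$. For exponential service times this regime is well understood. Eschenfeldt and Gamarnik [8] found a two-dimensional reflected diffusion limit on finite time intervals. Braverman [6] proved convergence of the stationary distributions, and Banerjee and Mukherjee [3] determined the tails of the limit. Recent extensions treat other routing rules [19] and servers of different speeds [7]. The case of general service times is raised as an open problem in [8]. There the state must record $n$ remaining service times, and no monotonicity is available. As far as we know, neither a diffusion limit nor the order of the stationary waiting time has been established. In this work we obtain both, for every service time distribution with a finite moment of order larger than two.

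The closest results for nonexponential service times need more spare capacity. Foss and Stolyar [9] show that waiting vanishes under join the idle queue at fixed loads below $1/2$. Liu, Gong and Ying [14] bound the waiting probability under JSQ for Coxian service times, finite buffers and spare capacity $n^{1-\alpha}$ with $\alpha<1/2$. More is known when the servers share one queue. For that model Reed [17] derived a convolution equation for the limit, and Gamarnik and Goldberg [10] proved tightness in steady state. Aghajani and Ramanan [1] proved steady-state convergence under smoothness conditions and a moment condition of order larger than three.

Our starting point is the approach of Majewski [15] to feedforward networks in critical loading. He describes the network by deterministic relations between paths on the whole real line, which turn into a Skorokhod problem in heavy traffic. The remote past is controlled by suprema with a linear weight. Stationary behavior is then obtained without a Markov state. We carry this approach over to JSQ, where the Skorokhod problem acquires a memory kernel and two new difficulties appear.

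The first is a steady-state bound which is uniform in $n$. We compare JSQ with a system whose servers are kept busy by dummy services, a device from [10]. JSQ leaves servers idle while customers wait, so their comparison does not apply directly. We show instead that many dummy services can be in progress only when few customers have recently had to wait. The second difficulty is uniqueness of the stationary limit. We modify the Brownian arrival process so that two solutions obey the equation of a loss system, and we show that this equation forgets its past fast enough for Girsanov's theorem. This is an asymptotic coupling in the sense of Hairer, Mattingly and Scheutzow [12], a method also used in [1]. The forgetting takes place on intervals which play the role of Borovkov's renovating events [4].

The paper is arranged as follows. Section 2 contains two deterministic lemmas. Section 3 defines the limit process and proves its uniqueness. Section 4 states and proves the limit theorem, using uniform bounds which are established in Section 5. Section 6 gives two examples. The Appendix supplies estimates for the input processes.

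**2. Preliminaries.** We fix $\beta>0$ and a probability measure $F$ on $(0,\infty)$ with mean 1 and

$$\int x^p\,F(dx)<\infty\qquad\text{for some }p>2. \tag{1}$$

We set $\bar F(x):=F((x,\infty))$, $m_2:=\int x^2F(dx)$ and $c_0:=F([1,\infty))>0$. The distribution with density $\bar F$ on $(0,\infty)$ is denoted by $G$, and its tail by $\bar G$.

Paths are right continuous and have left limits. We write $y(s,t]:=y(t)-y(s)$, and we identify a locally finite measure with its distribution function vanishing at 0. For a path $y$ on $\mathbb R$ we put

$$F*y(t):=\int y(t-x)\,F(dx),\qquad \Delta y:=y-F*y .$$

If $y$ is nondecreasing, then $\Delta y(t)=\int_{(-\infty,t]}\bar F(t-s)\,dy(s)\ge0$.

LEMMA 1. *Let $k$ and $z$ be paths on $\mathbb R_+$, where $k$ has locally bounded variation, $k(0)=1$ and $z(0)\ge0$. There is exactly one locally finite measure $U=\Phi_k(z)$ on $(0,\infty)$ such that*

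$$I(t):=z(t)+\int_{(0,t]}k(t-s)\,dU(s)\ge0\quad\text{for }t\ge0,\qquad\int I\,dU=0 .$$

*For each $T$, the path $U$ on $[0,T]$ is a Lipschitz function of $z$ on $[0,T]$ in the supremum norm.*

PROOF. By Fubini's theorem and the one-dimensional Skorokhod lemma, the conditions are equivalent to

$$U(t)=\sup_{0\le s\le t}\Big(z(s)+\int_{(0,s]}U(s-x)\,k(dx)\Big)^- .$$

Choose $\gamma$ with $\int_{(0,T]}e^{-\gamma x}|k|(dx)<1$. The right-hand side is then a contraction in $U$, and Lipschitz in $z$, for the norm $\sup_{t\le T}e^{-\gamma t}|\cdot(t)|$. □

The next lemma will be applied to the difference of two solutions with kernel $k=\bar F$.

LEMMA 2. *Let $y$ be a path on $\mathbb R$ with the following properties.*

1. *$\sum_{i\ge0}(1+i)^{1-p}\sup_{[-i-1,-i]}|y|<\infty$.*
2. *On $(0,\infty)$ we have $dy=dU-dU'$, with locally finite measures $U$ and $U'$ carried by $\{\Delta y\le0\}$ and $\{\Delta y\ge0\}$, respectively.*
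3. *For each $\ell\in\mathbb N$ and all sufficiently large $t$, there is an integer $t_0\in[2t,3t]$ such that $y$ is constant on $[t_0-\ell,t_0]$.*

*Then $\omega(t):=\sup_{r,s\ge t}|y(r)-y(s)|$ and $\Delta y(t)$ are $O(1/t)$ as $t\to\infty$.*

PROOF. Fix $t_0\ge0$ and put $\tilde y:=|y-y(t_0)|$. By property 2, $y$ cannot increase, continuously or by a jump, at a time at which $y>F*y$. It cannot decrease when $y<F*y$. Considering the last crossing of the level on the right-hand side below, we get

$$\tilde y(t)\le\max\Big\{\tilde y(r),\ \sup_{r<s\le t}F*\tilde y(s)\Big\},\qquad t_0\le r\le t .$$

Let $M_j:=\sup_{[t_0,t_0+j]}\tilde y$ and $y_i:=\sup_{[t_0-i-1,t_0-i)}\tilde y$. For $s\in(t_0+j,t_0+j+1]$,

$$F*\tilde y(s)\le(1-c_0)M_{j+1}+c_0M_j+r_j,\qquad r_j:=\sum_{i\ge0}y_i\,F((i+j,i+j+2]).$$

Hence $M_{j+1}\le M_j+r_j/c_0$. Summation over $j$ gives

$$\omega(t_0)\le\frac4{c_0}\sum_{i\ge0}\bar F(i)\,y_i . \tag{2}$$

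Since $\bar F(x)\le Cx^{-p}$, property 1 shows that $\omega(0)<\infty$ and that

$$\sum_{i\ge0}\bar F(t+i)\sup_{[-i-1,-i]}|y|=O(1/t). \tag{3}$$

Choose $\ell$ with $(4/c_0)\sum_{i\ge\ell}\bar F(i)\le1/4$, and take $t_0$ from property 3. Then $y_i=0$ for $i<\ell$, and $y_i\le\omega(t)$ for $i<t-1$. The remaining terms of (2) sum to $O(1/t)$, by (3) and the boundedness of $y$ on $\mathbb R_+$. Thus $\omega(3t)\le\omega(t)/4+O(1/t)$, so $t\omega(t)$ is bounded. Finally, $|\Delta y(t)|\le\omega(t/2)+C\bar F(t/2)+O(1/t)$, again by (3). □

**3. The limit process.** We let $W$ be a two-sided standard Brownian motion. We let $\eta$ be an independent, continuous, centered, stationary Gaussian process with covariance function $t\mapsto\int_0^\infty F((0,x])\bar F(x+|t|)\,dx$. Then

$$\zeta:=\Delta W+\eta$$

is stationary with covariance function $\bar G(|t|)$. It is the diffusion limit of the infinite server queue. For a random measure $U$ on $\mathbb R$ we define

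$$Q(t):=\int_{(-\infty,t]}\bar G(t-s)\,dU(s),\qquad I:=\beta-\zeta+\Delta Q . \tag{4}$$

We call $(W,\eta,U)$ a *stationary solution* if the following conditions hold.

(S1) The joint law of the increments of $W$, of $\eta$ and of $U$ is invariant under time shifts, and $u:=EU(0,1]<\infty$.

(S2) The process $W^+:=W1_{[0,\infty)}$ is independent of the $\sigma$-algebra $\mathcal G$ generated by the whole path $\eta$ and the restrictions of $W$ and $U$ to $(-\infty,0]$.

(S3) Almost surely, $I\ge0$ and $\int_{\mathbb R}I\,dU=0$.

THEOREM 3. *A stationary solution exists, and its law is unique. The processes $U$, $Q$ and $I$ are continuous, $u>0$, and $EQ(0)=um_2/2$.*

REMARK 1. The process $U$ counts the customers who find no idle server. Each of them waits for a time with distribution $G$, so $Q$ is the number of waiting customers. The term $\Delta Q$ corrects the number of idle servers for the postponed services.

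REMARK 2. The kernel which maps $dU$ to $I$ changes sign. This is why we do not argue by comparison of solutions, and why the theorem asserts uniqueness in law only.

PROOF OF THEOREM 3. Existence is shown in the proof of Theorem 5, which uses only the other assertions. Consider any stationary solution. The formula for $EQ(0)$ follows from (4). If $u$ were 0, then $\beta-\zeta\ge0$, which is impossible.

*Step 1: The equation after time* 0. The suprema of $Q$ and $\Delta U$ over unit intervals have finite mean. With $O(t):=\int_0^t\Delta U(s)\,ds$ we have $Q=Q(0)+U-O$. Therefore

$$I=z+\Delta U\ge z,\qquad z:=\beta-\zeta-\Delta O, \tag{5}$$

and $z$ is continuous. Moreover, $\Delta O(t)=\int_{(-\infty,t]}g(t-s)\,dU(s)$, where $g(t):=\int_0^t\bar F(t-s)\bar F(s)\,ds\in[0,1]$. Put $k:=\bar F-g$. By Lemma 1,

$$U|_{(0,\infty)}=\Phi_k(\chi-\Delta W^+), \tag{6}$$

where the path $\chi$ is a fixed measurable function of $\eta$ and the pasts of $W$ and $U$.

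*Step 2: Intervals without reflection.* For $\ell\in\mathbb N$ let $\mathcal A_\ell$ be the event that $z\ge1$ on $[1,\ell+1]$. We claim that

$$P(\mathcal A_\ell\mid\mathcal G)>0\quad\text{almost surely.} \tag{7}$$

Fix the past and $\eta$, and replace $W^+$ by the path $t\mapsto-ct^+$ with $c>0$. Then $-\Delta W^+=c(1-\bar G)\ge0$ on $\mathbb R_+$. The map $\Phi_k$ is Lipschitz and vanishes on nonnegative paths. So $U(\ell+1)\le C\sup_{[0,\ell+1]}\chi^-$, whatever the value of $c$. It follows that $z\ge c(1-\bar G(1))-C'$ on $[1,\ell+1]$, with $C'$ independent of $c$. For large $c$ this is at least 2. By Lemma 1, $z\ge1$ then holds on this interval for all $W^+$ in a uniform neighborhood of the chosen path. Such a neighborhood has positive Wiener measure, so (S2) gives (7).

By the ergodic theorem, the integer shifts of $\mathcal A_\ell$ occur with a limiting frequency $\pi$, which is the same forward and backward in time. Hence $\pi$ is $\mathcal G$-measurable up to null sets. As $P(\mathcal A_\ell\cap\{\pi=0\})=0$, (7) implies $\pi>0$ almost surely. Consequently, almost surely, for each $\ell$ and all large $t$,

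$$z\ge1\text{ on }[t_0-\ell,t_0]\quad\text{for some integer }t_0\in[2t,3t]. \tag{8}$$

*Step 3: Continuity.* Let $\nu$ be the atomic part of $U$. At an atom $t$ we have $I(t)=0\le I(t-)$, so (5) gives $\nu(\{t\})\le(F*\nu)(\{t\})$. The stationary measures $\nu\le F*\nu$ have the same finite intensity and are therefore equal. The renewal equation $\nu=F*\nu$ determines $\nu$ on $(0,\infty)$ from its restriction to $(-\infty,0]$. Thus $\nu([1,2])$ is $\mathcal G$-measurable. It vanishes on $\mathcal A_1$, and hence almost surely by (7). By stationarity $\nu=0$, so $U$, $Q$ and $I$ are continuous.

*Step 4: A coupling.* Take two stationary solutions, marked by indices 1 and 2. We realize them with the same $\eta$ and the same past of $W$, and with conditionally independent pasts of $U_1$ and $U_2$. Let $\mathcal G$ now be generated by all of these. We use one independent $W^+$ and continue both solutions by (6). By (S2), each has its original law.

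Let $O^*$ equal $O_2$ on $(-\infty,0]$ and $O_1$ on $[0,\infty)$. Let $\tilde U$ equal $U_2$ on $(-\infty,0]$. On $(0,\infty)$ define $\tilde U$ by Lemma 1 with kernel $\bar F$, so that

$$\tilde I:=\beta-\zeta-\Delta O^*+\Delta\tilde U\ge0\ \text{ on }\mathbb R_+,\qquad\int_{(0,\infty)}\tilde I\,d\tilde U=0 .$$

This is possible because $\tilde I(0)=I_2(0)\ge0$. For $t\ge0$, the function $\phi:=\Delta(O_1-O^*)$ satisfies

$$|\phi(t)|\le\int_{-\infty}^0\bar F(t-s)\big(\Delta U_1(s)+\Delta U_2(s)\big)\,ds .$$

The right-hand side is nonincreasing in $t$. Its integral over $\mathbb R_+$ has finite mean because $m_2<\infty$. Thus $\phi(t)=O(1/t)$ almost surely.

We apply Lemma 2 to $y:=(U_1-O_1)-(\tilde U-O^*)$. On $(-\infty,0]$ this path differs from $Q_1-Q_2$ by a constant, so property 1 holds almost surely. On $\mathbb R_+$ we have $y=U_1-\tilde U$ and $\Delta y=I_1-\tilde I$, which gives property 2. Since $I_1\ge z_1$ and $\tilde I\ge z_1+\phi$, property 3 follows from (8). Hence $y$ converges at infinity, and

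$$h:=\Delta(U_1-\tilde U)=\Delta y+\phi=O(1/t).$$

In particular, $\int_0^\infty h(t)^2\,dt<\infty$ almost surely.

*Step 5: Change of measure.* Put $\tilde W(t):=W(t)+\int_0^{t^+}h(s)\,ds$ and $\tilde O(t):=\int_0^t\Delta\tilde U(s)\,ds$. Then $\tilde W+\tilde O=W+O^*$. So $\tilde I$ is the process which (4) assigns to $(\tilde W,\eta,\tilde U)$, and $\tilde U=\Phi_k(\chi_2-\Delta\tilde W^+)$ on $(0,\infty)$.

The process $h$ is adapted to the filtration generated by $\mathcal G$ and $W^+$. Stop it when $\int_0^t h^2$ reaches $m$, apply Girsanov's theorem, and let $m\to\infty$. This shows that the law of $(\tilde W,\eta,\tilde U)$ is absolutely continuous with respect to that of $(W,\eta,U_2)$.

Let $f$ be a bounded Lipschitz function of finitely many values of $\eta$ and increments of $W$ and $U$. For each stationary solution, the forward and backward time averages of $f$ exist and agree almost surely. By absolute continuity the same holds for $(\tilde W,\eta,\tilde U)$. Its backward average is that of solution 2. Its forward average is that of solution 1, because $y$ converges and $h\to0$. So the two solutions have the same time average almost surely, and $f$ has the same expectation under both. Such functions determine the law. □

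**4. Stationary JSQ in critical loading.** We consider $n$ servers, each with an unbounded first in first out queue. Customers arrive according to a Poisson process with rate $\lambda_n$, where

$$\beta_n:=\frac{n-\lambda_n}{\sqrt n}\to\beta .$$

The service times have distribution $F$ and are independent of each other and of the arrivals. An arriving customer joins a server with the fewest customers, counting the one in service. Ties are broken uniformly at random.

An arrival which finds no idle server is called an *overflow*. We let $U_n$ count the overflows. We let $I_n(t)$ be the number of idle servers and $Q_n(t)$ the number of customers who are waiting, but not in service, at time $t$. Among the latter, $Q_n^L(t)$ arrived at or before time $t-L$. The number of servers with a waiting customer is $S_n(t)$.

PROPOSITION 4. *For large $n$ the system is positive recurrent. For its stationary version there is $q>1$ such that $Q_n(0)/\sqrt n$ and $U_n(0,1]/\sqrt n$ are bounded in $L^q$ as $n\to\infty$. Moreover,*

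$$\lim_{L\to\infty}\limsup_{n\to\infty}\frac{EQ_n^L(0)}{\sqrt n}=0,\qquad\lim_{n\to\infty}\frac{E(Q_n(0)-S_n(0))}{\sqrt n}=0 .$$

Positive recurrence alone is known [5]. The proposition is proved in Section 5. We can now state the main result.

THEOREM 5. *Assume (1). Let $(I,Q,U)$ and $u$ belong to the stationary solution of Theorem 3. Let $w^{(n)}$ be the waiting time of a typical customer in the stationary $n$th system. The following statements hold as $n\to\infty$.*

1. *The stationary processes $n^{-1/2}(I_n,Q_n,U_n)$ converge in distribution to $(I,Q,U)$, uniformly on compact subsets of $\mathbb R$.*
2. *$\sqrt n\,P(w^{(n)}>0)\to u\in(0,\infty)$ and $\sqrt n\,Ew^{(n)}\to um_2/2$.*
3. *The conditional law of $w^{(n)}$ given $w^{(n)}>0$ converges weakly to $G$.*
4. *The mean number of customers who wait behind another waiting customer is $o(\sqrt n)$.*

REMARK 3. Statement 1 includes the convergence of the stationary distributions, which was proved for exponential service times in [6].

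REMARK 4. The mean waiting time constant contains $m_2$, so only the margin between $p=2$ and $p>2$ in (1) could be removed from statement 2. We do not have a closed formula for $u$.

PROOF OF THEOREM 5. Statement 4 is part of Proposition 4. Let $a_i$, $w_i$ and $v_i$ be the arrival, waiting and service times of customer $i$.

*Step 1: A pathwise identity.* Let $X_n(t):=\#\{i:a_i\le t<a_i+v_i\}$, which is a stationary infinite server queue. Put $\zeta_n:=(X_n-\lambda_n)/\sqrt n$. Let $W_n$ be the centered arrival process divided by $\sqrt n$. Define

$$M_n:=n^{-1/2}\sum_{i:\,w_i>0}\delta_{(a_i,w_i,v_i)} .$$

A customer who does not wait occupies a server during the same interval in both systems. Therefore

$$\begin{aligned}n^{-1/2}I_n(t)&=\beta_n-\zeta_n(t)+M_n\{a\le t<a+v\}-M_n\{a+w\le t<a+w+v\},\\ n^{-1/2}Q_n(t)&=M_n\{a\le t<a+w\}.\end{aligned} \tag{9}$$

For $|t|\le T$, all sets in (9) lie in $\mathcal D_T:=\{a\le T,\ a+w+v>-T\}$. The service time of a customer is independent of its waiting time. So stationarity gives

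$$EM_n(\mathcal D_T\cap\{a<-T-2L\})\le n^{-1/2}EQ_n^L(0)+n^{-1/2}EU_n(0,1]\int_L^\infty\bar F(x)\,dx . \tag{10}$$

By Proposition 4, $EM_n(\mathcal D_T)$ is bounded, and (10) vanishes when first $n\to\infty$ and then $L\to\infty$.

*Step 2: The inputs.* The arrivals and departures of $X_n$ are both Poisson processes. Hence $(W_n,\zeta_n)$ is tight with continuous limits. The central limit theorem for Poisson integrals identifies the limit as $(W,\zeta)$ from Section 3. The measures $n^{-1/2}U_n$ are tight in the vague topology. We pass to a subsequence along which $(W_n,\zeta_n,n^{-1/2}U_n)$ converges to a limit $(W,\zeta,U)$, and we set $\eta:=\zeta-\Delta W$. Condition (S1) is inherited.

To check (S2), split $\zeta_n=\zeta_n^{\rm old}+\zeta_n^{\rm new}$ according to whether customers arrive before or after time 0. The pair $(W_n^+,\zeta_n^{\rm new})$ is independent of $\zeta_n^{\rm old}$ and of the pasts of $W_n$ and $U_n$. This persists in the limit. There $\zeta^{\rm new}-\Delta W^+$ and $W^+$ are jointly Gaussian and uncorrelated, hence independent. This proves (S2).

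*Step 3: The waiting times.* We show that, jointly with the convergence above,

$$M_n\to M:=U\otimes G\otimes F\quad\text{weakly on each }\mathcal D_T . \tag{11}$$

Condition on the history before an overflow $i$, including all earlier service times. Then $(w_i,v_i)$ has a law $\mu_i\otimes F$. If $Q_n(a_i-)<n$, then $\mu_i$ is the empirical law of the remaining service times at the servers without waiting customers.

For $|a_i|\le T$, this list differs from the list of remaining times in the infinite server queue in $O(\sqrt n\,M_n(\mathcal D_T))=O_P(\sqrt n)$ entries. The functions $(s,t)\mapsto n^{-1}\#\{j:a_j\le s,\ a_j+v_j>t\}$, $s\le t$, are monotone in each variable. They converge in probability to the continuous function $\bar G(t-s)$, and hence do so locally uniformly. Thus $\mu_i\to G$ in probability, uniformly over $|a_i|\le T$.

Let $\psi(a,w,v)$ be bounded and continuous, and let it vanish for $|a|>T$. Replace each term of $\int\psi\,dM_n$ by its conditional expectation. The error is a sum of martingale differences with variance $O(n^{-1}EU_n(-T,T])\to0$. Hence $\int\psi\,dM_n\to\int\psi\,dM$. Together with (10), this proves (11).

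*Step 4: Passage to the limit.* We may assume almost sure convergence. For fixed $t$, the boundaries of the sets in (9) are almost surely $M$-null. The right-hand sides of (9) therefore converge to $I(t)$ and $Q(t)$ as defined in (4).

Overflows occur only when $I_n=0$. So for $t\ge-T$,

$$U_n(-T,t]=\sup_{-T\le s\le t}\big(U_n(-T,s]-I_n(s)\big)^+ . \tag{12}$$

By (9), the expression in parentheses, divided by $\sqrt n$, equals a constant plus

$$\zeta_n(s)+M_n\{-T<a+w\le s\}-M_n\{-T<a+w+v\le s\}+M_n\{-T<a+v\le s\}.$$

The last three terms are monotone in $s$. The first two of them have continuous limits, since $G$ has a density, so they converge locally uniformly. The third is nondecreasing and converges at the continuity points of its limit. Hence the running supremum in (12) converges at those points, and (12) holds for $(U,I)$. This is (S3).

We have constructed a stationary solution. By the uniqueness part of Theorem 3, the whole sequence converges. As $U$ is continuous, all the monotone terms converge locally uniformly, which proves statement 1.

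Proposition 4 gives uniform integrability. Statement 2 now follows from the identities $P(w^{(n)}>0)=EU_n(0,1]/\lambda_n$ and $Ew^{(n)}=EQ_n(0)/\lambda_n$. Statement 3 follows by taking expectations in (11) over $0<a\le1$. □

**5. Uniform bounds.** In this section we prove Proposition 4. The JSQ system starts empty at time 0, and time intervals are intersected with $\mathbb R_+$. We take $n$ large and drop it from the notation, so that $Q$, $U$ and $S$ are unscaled counts. The process $A$ counts arrivals, and $O$ counts the service starts of customers who have waited. We draw each service time when the service begins. Almost surely, no two arrivals or completions coincide.

We put $\varepsilon:=\min\{\beta/8,1\}$, so that $\beta_n\ge7\varepsilon$ for large $n$. For a nonnegative process $Y$ on $\mathbb R_+$ and $\theta>0$ we define

$$\mathcal E_\theta Y(t):=\sup_{0\le s\le t}\big(Y(s)-\theta(t-s)\big).$$

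We shall bound $\Psi:=\mathcal E_{\varepsilon\sqrt n}Q$, which we extend by 0 to negative times. It satisfies

$$Q(s)\le\Psi(s)\le\Psi(t)+\varepsilon\sqrt n\,(t-s),\qquad s\le t . \tag{13}$$

*The saturated system.* We introduce $n$ further servers which never idle. Up to time 0 they follow independent stationary renewal processes with interval law $F$, and we call these services *dummies*. Whenever a service begins in the JSQ system, a *copy* with the same duration enters a first in first out buffer. A saturated server which becomes free starts the oldest copy in the buffer. If the buffer is empty, it starts a dummy service with an independent duration of law $F$.

Let $V(t)$ be the buffer content. Let $N$ count the completions in the saturated system and $D$ the dummies started after time 0.

LEMMA 6. *The saturated servers follow independent stationary renewal processes, which are independent of $A$. Moreover, the following hold.*

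1. *$Q+V=A-N+D$.*
2. *If a dummy starts at time $t$, then some JSQ server is idle at time $t$, and for $s\le t$,*

$$V(s)+D(s,t]+O(s,t]=(N-A)(s,t]+U(s,t]. \tag{14}$$

3. *At an overflow time $s$, all but at most $V(s)$ saturated servers work on copies of services which are still in progress.*

PROOF. The starting time of the $i$th JSQ service depends only on the arrivals, the tie breaks and the first $i-1$ durations. So a free saturated server chooses between a copy and a dummy on the basis of the arrivals, the tie breaks and durations already used in the saturated system. The duration it receives has law $F$ and is independent of all these. This proves the first assertion.

The number of JSQ service starts is $A-Q=A-U+O$, and the number of copies started is $N-D$. Their difference is $V$. This gives statement 1, and it gives (14) because $V(t)=0$ when a dummy starts. A copy never ends before its original. So each JSQ service in progress has its copy in the buffer or on a saturated server. The remaining claims follow. □

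*Error terms.* We fix $L\ge1$ and set

$$\kappa_i:=\sum_{m\ge0}\bar F(L+i+m),\qquad\delta:=\sum_{i\ge0}\kappa_i .$$

Constants $C$ depend only on $F$ and $\beta$, and constants $C_L$ also on $L$. We use the following processes.

- We set $\xi(t):=(A-N)(0,t]/\sqrt n+\beta_nt$ and $\Xi(t):=\sup_{s\le t}(|\xi(s,t]|-\varepsilon(t-s))$.
- $H(t)$ is the least $H\ge1$ with $|(N-A)(r,s]|\le H\sqrt n\,(s-r+1/n)^{1/4}$ for all $\lceil t\rceil-L-1\le r\le s\le\lceil t\rceil$.
- $\rho_j(t)$ is the supremum of all $r$ such that JSQ server $j$ is busy throughout $[t-r,t]$ and completes at most $r/4$ services in $(t-r,t]$. It is 0 if the server is idle. We put $\bar\rho:=n^{-1}\sum_j\rho_j$.
- $\Gamma(t):=\sup_{m\ge0}(m-2\ell_m/c_0)$, where $\ell_m$ of the first $m$ dummies started after time $t$ have duration at least 1.

We call a sequence of nonnegative processes $Y=Y_n$ *tame* if there are $q>1$ and $K<\infty$ with

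$$\|\mathcal E_\theta Y(t)\|_q\le K\theta^{-K}\qquad\text{for all }\theta\in(0,1],\ t\ge0\text{ and large }n .$$

Lemmas A.1 and A.2 show that $\Xi$, $H^5$, $\Gamma/\sqrt n$, the $\rho_j$ and $\bar\rho$ are tame.

An overflow at time $a$ is *ordinary* if $Q(a-)<n/2$, and *deep* otherwise. An ordinary customer chooses uniformly among more than $n/2$ servers without waiting customers. For integers $b$ and $i\ge0$, let $Z_{b,i}$ be the number of ordinary customers who arrive in $(b,b+1]$ and wait longer than $L+i$. Let $R_{b,i}$ be the maximum over $a\in(b,b+1]$ of the number of JSQ services in progress at $a$ with remaining time greater than $L+i$.

A time $t$ is *good* if $H(t)\le n^{1/50}$ and the following hold within the window $[\lceil t\rceil-n,\lceil t\rceil]$.

(G1) Each interval $(i/8,(i+1)/8]$ contains at most $n/4$ arrivals.

(G2) Let $a\le s$ be overflow times and $s<s'\le\infty$. Let $\mathcal S$ be the set of servers whose service in progress at $a$ ends in $(s,s']$. At time $s$, at least $|\mathcal S|\min\{U(a,s],n\}/(4n)-\log^2n$ servers of $\mathcal S$ have a waiting customer.

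(G3) For $0\le i\le n$, we have $R_{b,i}\le Cn\kappa_i+\log^2n$ and $Z_{b,i}\le4R_{b,i}U(b,b+1]/n+\log^2n$.

(G4) Each interval of length $r\in[n^{-1/10},L]$ contains the ends of at least $F([L,\infty))nr/4$ saturated services of duration at least $L$.

By Lemma A.3, the probability that $t$ is not good decays faster than every power of $n$, uniformly in $t$.

PROOF OF PROPOSITION 4. *Step 1: Overflows are bounded by the queue length.* Let $t$ be good, and consider an interval from (G1). If $Q$ reaches $n/2$ there, the interval contains at most $n/4\le\sup Q$ overflows. Otherwise, let $a$ and $s$ be its first and last overflow times, if there are any. At most $Q(a)+n/4\le3n/4$ services start in $(a,s]$, and all servers are busy at $s$. So at least $n/4$ services are in progress throughout $[a,s]$. By (G2), $Q(s)\ge U(a,s]/16-\log^2n$. Adding eight such intervals, we obtain within the window

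$$U(b,b+1]\le128\sup_{[b,b+1]}Q+\sqrt n . \tag{15}$$

*Step 2: Ordinary customers who have waited long.* Let $Z(t)$ be the number of ordinary customers who arrived by time $t-L$ and are waiting at time $t$. They are at distinct servers. Choose $\gamma<1/2$ with $\gamma(p-1)>1/2$, and put $x_n:=\lfloor n^\gamma\rfloor$.

Let $t$ be good. By (G3), the customers who arrived by time $t-L-x_n$ contribute at most $Cn\kappa_{x_n}+\log^2n=o(\sqrt n)$. For $0\le i<x_n$, the interval $(t-L-i-1,t-L-i]$ meets at most two intervals $(b,b+1]$. Let $U^{(i)}(t)$ be the number of overflows in these. Then (G3) gives

$$Z(t)\le\sum_{i<x_n}\kappa_i'\,U^{(i)}(t)+o(\sqrt n),\qquad\kappa_i':=C\kappa_i+\frac{4\log^2n}n . \tag{16}$$

Here $\sum_{i<x_n}\kappa_i'\le C\delta+o(1)$, and the error terms are deterministic. By (13) and (15),

$$U^{(i)}(t)\le256\,\Psi(t-i)+C_L\sqrt n . \tag{17}$$

*Step 3: Deep customers.* Let $t$ be arbitrary. Suppose deep customers wait at server $j$ at time $t$, and let $a$ be the arrival time of the last of them. Under JSQ this customer found at most $Q(a-)/n$ customers waiting at $j$. So the deep customers at $j$ number at most $1+Q(a-)/n\le3Q(a-)/n$. Also, the server has completed at most $Q(a-)/n$ services in $(a,t]$.

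If $t-a\le\rho_j(t)$, then (13) gives $Q(a-)\le\Psi(t)+\varepsilon\sqrt n\,\rho_j(t)$. Otherwise $(t-a)/4<Q(a-)/n$, and (13) gives $Q(a-)\le2\Psi(t)$ for large $n$. The number $Q^{\rm d}(t)$ of waiting deep customers therefore satisfies

$$Q^{\rm d}(t)\le\frac{6S(t)}n\Psi(t)+\frac{3\varepsilon}{\sqrt n}\sum_{j\text{ has a waiting customer}}\rho_j(t). \tag{18}$$

*Step 4: Few overflows precede a crowded time.* Call $t$ *crowded* if a dummy starts at $t$ and, counting this one, more than $c_0\varepsilon\sqrt n/2$ dummies are in progress. Assume $F([L,\infty))>0$. We claim that at a good crowded time,

$$U(t-L,t]+O(t-L,t]\le C_LH(t)^5\sqrt n . \tag{19}$$

By (14), $O(t-L,t]\le C_LH(t)\sqrt n+U(t-L,t]$. So it suffices to bound $U(t-L,t]$, which we may assume to be positive. Let $a$ and $s$ be the first and last overflow times in $(t-L,t]$. Put $r:=t-s$ and $H:=H(t)$. By (14),

$$V(s)+D(s,t]+O(s,t]\le H\sqrt n\,(r+1/n)^{1/4}. \tag{20}$$

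By statement 3 of Lemma 6, at most $V(s)+D(s,t]$ dummies are in progress at time $t$. As $t$ is crowded and good, (20) implies $r\ge H^{-4}/C\ge n^{-1/10}$.

By (G4), at least $F([L,\infty))nr/4$ saturated services of duration at least $L$ end in $(s,t]$. They began by time $t-L$ and are in progress at $s$. All but $V(s)$ of them are copies of JSQ services which are in progress at $s$. These originals began before $a$ and end in $(s,t]$. Since $V(s)\le C_LH\sqrt n=o(nr)$, the set $\mathcal S$ in (G2) with $s'=t$ has at least $F([L,\infty))nr/8$ elements.

Each server of $\mathcal S$ with a waiting customer at time $s$ contributes to $O(s,t]$. Hence (G2) and (20) give

$$\frac{F([L,\infty))\,r}{32}\min\{U(a,s],n\}\le C_LH\sqrt n+\log^2n .$$

The minimum is thus at most $C_LH^5\sqrt n$, which is less than $n$. This proves (19).

*Step 5: The queue length at a crowded time.* We choose $L\ge1$ so that $F([L,\infty))>0$ and $\delta$ is as small as required below. If $F$ has unbounded support, every large $L$ will do. If the support has a maximum which is an atom, we take $L$ equal to it, and $\delta=0$. Otherwise we take $L$ slightly below the maximum.

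Let $t$ be good and crowded, and consider a server with a waiting customer at time $t$. Either its current service began by time $t-L$, or it contributes to the left-hand side of (19). So (G3) gives $S(t)\le(C\delta+o(1))n$. Furthermore, $Q(t)\le U(t-L,t]+Z(t)+Q^{\rm d}(t)$. From (16)–(19) we obtain

$$Q(t)\le\Lambda(t)+\sqrt n\,\big(C_LH(t)^5+3\varepsilon\bar\rho(t)\big),\qquad\Lambda(t):=\sum_{i<x_n}\alpha_i\Psi(t-i). \tag{21}$$

The weights $\alpha_i\ge0$ are deterministic, and their sum is at most $C\delta+o(1)$. We fix $L$ so that this sum is at most $1/2$ for large $n$.

For crowded times which are not good, a crude bound is enough. Let the last customer waiting at server $j$ at time $t$ have arrived at time $a$. Since $V(t)=0$, statement 1 of Lemma 6 gives

$$Q(a)\le Q(t)+\sqrt n\,\Xi(t)+(\beta_n+\varepsilon)\sqrt n\,(t-a).$$

The number waiting at $j$ is at most $1+Q(a)/n$ minus the number of its completions in $(a,t]$. For large $n$ this is at most $1+Q(t)/n+\Xi(t)+\rho_j(t)$. Some server is idle, so we sum over at most $n-1$ servers and find

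$$Q(t)\le n^2\big(1+\Xi(t)+\bar\rho(t)\big).$$

By Lemma A.1, the product of this bound with the indicator that $t$ is not good is tame. Together with (21), this yields a tame $Y$ such that

$$Q(t)+\Gamma(t)\le\Lambda(t)+\sqrt n\,Y(t)\qquad\text{at all crowded times and at }t=0 . \tag{22}$$

*Step 6: The drift between crowded times.* Let $t$ be arbitrary. Let $\sigma$ be the last crowded time in $[0,t]$, or 0 if there is none. Then $V(\sigma)=0$. Cover $(\sigma,t]$ by $\lceil t-\sigma\rceil$ half-open subintervals of length at most 1. The dummies of duration at least 1 which start in one subinterval are all in progress at its last dummy start. That time is not crowded, so there are at most $c_0\varepsilon\sqrt n/2$ of them. Hence

$$D(\sigma,t]\le\Gamma(\sigma)+\varepsilon\sqrt n\,(t-\sigma+1).$$

We also have $(A-N)(\sigma,t]\le\sqrt n\,\Xi(t)-6\varepsilon\sqrt n\,(t-\sigma)$. Statement 1 of Lemma 6 now gives

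$$Q(t)\le Q(\sigma)+\Gamma(\sigma)+\sqrt n\,(\Xi(t)+\varepsilon)-5\varepsilon\sqrt n\,(t-\sigma).$$

By (13), $\Lambda(s)\le\Lambda(t)+\varepsilon\sqrt n\,(t-s)/2$ for all $s\le t$. We use this first with $s=\sigma$ in (22) and obtain $Q\le\Lambda+\sqrt n\,Y'$, where $Y':=\mathcal E_\varepsilon Y+\Xi+\varepsilon$ is tame. We use it again in the definition of $\Psi$ and obtain

$$\Psi(t)\le\Lambda(t)+\sqrt n\,\mathcal E_{\varepsilon/2}Y'(t).$$

For some $q\in(1,2]$ it follows that

$$\sup_{s\le t}\|\Psi(s)\|_q\le\tfrac12\sup_{s\le t}\|\Psi(s)\|_q+C_L\sqrt n .$$

The supremum is finite because $\Psi\le A$. Therefore

$$\sup_{t\ge0}\|\Psi(t)\|_q=O(\sqrt n). \tag{23}$$

*Step 7: Conclusion.* All bounds in this step are uniform in time. By (15) and (23), $\|U(b,b+1]\|_q=O(\sqrt n)$. On the exceptional event we use $U(b,b+1]\le A(b,b+1]$ here.

Take expectations in (18), decreasing $q$ if necessary so that $\|\rho_j(t)\|_q$ is bounded. Since $S\le\min\{n,\Psi\}$, the first term has mean at most $6n^{1-q}E\Psi^q=o(\sqrt n)$. By Hölder's inequality, the second has mean $O(\sqrt n\,(ES/n)^{1-1/q})=o(\sqrt n)$. Hence $E(Q-S)\le EQ^{\rm d}=o(\sqrt n)$.

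Inequality (16) holds for every $L\ge1$, and $Z\le n$ always. So $EQ^L\le EZ+EQ^{\rm d}\le(C\delta+o(1))\sqrt n$, where $C$ does not depend on $L$, and $\delta\to0$ as $L\to\infty$.

For fixed large $n$, (23) and (A.2) below show that the total workload is tight over time. A long enough interval without arrivals empties the system. So there is $T$ with $\inf_tP(\text{empty at }t+T)>0$. The cycles between emptying times therefore have finite mean. Their length has a density, since each cycle contains an exponential idle period. The shifted process thus converges in total variation to its stationary version ([2], Chapter VI), and the bounds carry over by Fatou's lemma. □

**6. Examples.** For exponential service times, $d\zeta=-\zeta\,dt+\sqrt2\,dB$ with a standard Brownian motion $B$, and $d(\Delta Q)=dQ-\Delta Q\,dt$. Equation (4) becomes

$$dI=(\beta-I-Q)\,dt-\sqrt2\,dB+dU,\qquad dQ=-Q\,dt+dU .$$

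This is the diffusion of [8], and Theorem 5 gives the convergence of stationary distributions proved in [6].

For deterministic service times, $\eta=0$ and $G$ is uniform on $(0,1)$. The limit solves the reflected delay equation

$$I(t)=\beta-W(t-1,t]+Q(t)-Q(t-1),\qquad Q(t)=\int_{t-1}^t(1-t+s)\,dU(s).$$

In this case $\sqrt n\,Ew^{(n)}\to u/2$, where $u$ is the mean reflection rate of this equation.

## APPENDIX: ESTIMATES FOR THE INPUT PROCESSES

We keep the notation of Section 5.

LEMMA A.1.

1. *Tameness is preserved by finite sums, constant multiples and $\mathcal E_\theta$ with fixed $\theta$. It is also preserved by averages of processes which are tame with common $q$ and $K$.*
2. *A process $Y$ is tame if, for a constant $C$ and all $x\ge1$, $y\ge0$, $t\ge0$ and large $n$,*

$$P\Big(\sup_{[t-y,t]}Y>x\Big)\le C(1+y/x)\,x^{-p/2}. \tag{A.1}$$

*This holds in particular if the suprema of $Y$ over unit intervals have uniformly bounded moments of every order.*

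3. *If $Y$ is tame, then so is $X(t):=n^2Y(t)1\{t\text{ is not good}\}$.*

PROOF. Statement 1 follows from Minkowski's inequality and $\mathcal E_\theta\mathcal E_{\theta'}=\mathcal E_{\min\{\theta,\theta'\}}$.

If $\mathcal E_\theta Y(t)>x$, then for some $i\ge0$ the supremum of $Y$ over $[t-2^{i+1}x/\theta,t]$ exceeds $2^ix$. So (A.1) gives $P(\mathcal E_\theta Y(t)>x)\le C\theta^{-1}x^{-p/2}$, and any $q\in(1,p/2)$ will do. The particular case follows from a union bound.

For statement 3, put $M:=n^2\mathcal E_{\theta/(2n^2)}Y(t)$. Then $EM^q\le C(n/\theta)^{K'}$ for some $K'$. Since $n^2Y(s)\le M+\theta(t-s)/2$, we have for every $x>0$

$$\mathcal E_\theta X(t)\le M1\{M>x\}+x1\{\text{some time in }[t-2x/\theta,t]\text{ is not good}\}.$$

Take $q'\in(1,q)$ and $x:=(n/\theta)^{K'/(q-q')}$. The $q'$th moment of the first term is bounded. By Lemma A.3, that of the second is bounded by a constant times a power of $1/\theta$. □

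We need one fact about long services. A server can start at most one service of duration at least 1 in an interval $(b,b+1]$. The durations of the successive such services after time $b$ are independent with law $F(\cdot\mid[1,\infty))$. Fix $x\ge1$ and a set of $m$ servers. Given the history up to time $b$, the number of services longer than $x$ which these servers start in $(b,b+1]$ is therefore stochastically at most binomial with parameters $m$ and $\bar F(x)/c_0$. In particular, for $x\ge1$,

$$P(\text{the service at server }j\text{ at time }t\text{ has remaining time}>x)\le\frac1{c_0}\sum_{i\ge0}\bar F(x+i)\le Cx^{1-p}. \tag{A.2}$$

LEMMA A.2. *The variable $H(t)$ has moments of every order, bounded uniformly in $t$ and $n$. The processes $H^5$, $\Xi$, $\Gamma/\sqrt n$ and $\rho_j$ satisfy (A.1), with a constant independent of $j$.*

PROOF. Let $N_1$ be a stationary renewal process with interval law $F$. For $y\le1$ and $r\ge2$ we have $E|N_1(y)-y|^r\le C_ry$. Indeed, $P(N_1(y)\ge1)\le y$, and the conditional moments of $N_1(y)$ on this event are bounded. Rosenthal's inequality gives $\|\xi(s,s+y]\|_r\le C_r\sqrt y$ for $1/n\le y\le1$.

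For $r>4$, the maximal increment of $\xi$ over the dyadic cells of length $2^{-m}\ge1/n$ in a unit interval thus has $L^r$ norm at most $C_r2^{m/r-m/2}$. These norms remain summable after multiplication by $2^{m/4}$. Within a cell of the finest level, the increments of $N-A$ are bounded by the increment of $N+A$ over the cell. The maximum of the latter has $L^r$ norm $O(n^{1/r})$. Dyadic chaining now gives the claim for $H$, and hence for $H^5$.

Under (1), an ordinary renewal process $N^0$ satisfies $E|N^0(y)-y|^p\le Cy^{p/2}$ for $y\ge1$ ([11], Chapter 3). The same bound holds for $N_1$, because its first point $\tau$ satisfies $E\min\{\tau,y\}^p\le yE\tau^{p-1}\le Cy$. The Marcinkiewicz–Zygmund inequality gives $E|\xi(s,s+y]|^p\le Cy^{p/2}$. Since $p/2>1$, the maximal inequality of Móricz [16] extends this bound to the maximum over integer increments. With the bound on $H$ we get

$$E\sup_{t-y\le r\le s\le t}|\xi(r,s]|^p\le Cy^{p/2},\qquad y\ge1 .$$

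If $\Xi>x$ somewhere in $[t-x,t]$, then for some $i\ge0$ the oscillation of $\xi$ on $[t-2^{i+1}x,t]$ exceeds $\varepsilon2^{i-1}x$. This has probability at most $Cx^{-p/2}$. Covering $[t-y,t]$ by intervals of length $x$ proves (A.1) for $\Xi$.

At time 0 and at each dummy start, $\Gamma$ is the maximum of a random walk which is independent of the past and has bounded increments of mean $-1$. So it has an exponential tail. On average at most $n$ dummies start in a unit interval. Hence the supremum of $\Gamma$ over such an interval exceeds $x$ with probability at most $(n+1)e^{-x/C}$. This proves the claim for $\Gamma/\sqrt n$.

Finally, suppose that $\rho_j(s)>x\ge8$ for some $s\in[t-y,t]$. Then for some $x'=2^ix$, $i\ge0$, server $j$ is busy on an interval of length in $(x',2x']$ ending at $s$, with at most $x'/2$ completions. This interval contains $[b,b+7x'/8]$ for one of at most $C(1+y/x')$ multiples $b$ of $x'/8$. Either the remaining service time at $b$ exceeds $x'/8$, or the next $\lfloor x'/2\rfloor$ services at this server have total duration greater than $3x'/4$. By (A.2) and the Marcinkiewicz–Zygmund inequality, this has probability at most $C(x')^{-p/2}$. Summation over $b$ and $i$ gives (A.1). □

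LEMMA A.3. *For each $K$, the probability that $t$ is not good is $O(n^{-K})$, uniformly in $t$.*

PROOF. The condition on $H$ follows from Lemma A.2, and (G1) from the Chernoff bound. For (G4), divide the window into cells of length $n^{-1/5}$. The number of relevant ends in a cell is binomial with mean $F([L,\infty))n^{4/5}$. With the required probability, every cell contains at least half this number. An interval of length $r\ge n^{-1/10}$ contains at least $rn^{1/5}/2$ cells.

For (G2), condition on the history at an overflow time $a$, including the durations of the services in progress. Order the servers by remaining service time. Each set $\mathcal S$ is an interval in this order, so there are at most $n^2$ nonempty ones. Fix one of them and an integer $m\le n$, and follow the next $m$ overflows.

Suppose that no service in $\mathcal S$ has ended and that fewer than half of its servers have waiting customers. Then an overflow joins a server of $\mathcal S$ without waiting customers with conditional probability at least $|\mathcal S|/(2n)$. A binomial variable with mean $\mu=m|\mathcal S|/(2n)$ falls below $\mu/2-\log^2n$ with probability at most $e^{-\log^2n}$. Also $\mu/2\le|\mathcal S|/2$. A union bound over $\mathcal S$, $m$ and $a$ proves (G2), since the window contains at most $n^2$ overflows on average.

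For (G3), a service counted in $R_{b,i}$ which starts in $(b-m,b-m+1]$, $m\ge0$, is longer than $L+i+(m-1)^+$. Successive conditioning and the binomial bound above give $Ee^{R_{b,i}}\le\exp(4n\kappa_i/c_0)$. Markov's inequality proves the first part.

Given the history before its arrival, an ordinary customer waits longer than $L+i$ with probability at most $2/n$ times the number of services with remaining time greater than $L+i$. Let $\Sigma$ be the sum of these conditional probabilities over the ordinary customers arriving in $(b,b+1]$. Then $\Sigma\le2R_{b,i}U(b,b+1]/n$, and the exponential supermartingale gives $E\exp(Z_{b,i}-(e-1)\Sigma)\le1$. Markov's inequality and a union bound over $b$ and $i$ complete the proof. □
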